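\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}

\newcommand{\isomto}{\overset{\sim}{\rightarrow}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Places}{Places}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rec}{rec}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Curves, Frobenius cosets and functions with simple zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} \noindent
Cornelissen proved that a curve over a finite field is determined, up to automorphisms of the ground field, by the dynamical system of its class field theory, and also by its Dirichlet $L$-series. We give a short proof of both statements. Earlier proofs reconstruct the multiplicative group of the function field, and then rely on Uchida's anabelian work to recover addition. We recover addition directly: the identity $f(y)+f(1-y)=1$ is immediate when $y$ has only simple zeros, and such functions, of the form $t+z^p$, take any prescribed value at a given place. Apart from the reciprocity law, the only tools are weak approximation and elementary facts about curves and compact groups.
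\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be curves (smooth, projective and geometrically irreducible) over a finite field $k=\F_q$ of characteristic $p$, with function fields $K$ and $K'$. By a theorem of Tate \cite{Tate}, the zeta function of $X$ sees only the isogeny class of its Jacobian. Cornelissen \cite{Cor} showed that abelian class field theory sees the curve itself, up to replacing it by a \emph{Frobenius twist} $X^\sigma$, that is, by its base change along some $\sigma \in \Aut(k)$. The purpose of this paper is to give a simpler proof of his two theorems.

Write $G_X$ for the Galois group of the maximal abelian extension of $K$. A (continuous) character $\chi$ of $G_X$ has an $L$-series
$$ L(X,\chi) = \prod_{v} \left(1-\chi(\mathrm{Frob}_v)\,T^{\deg v}\right)^{-1}, $$
where $v$ runs over the places at which $\chi$ is unramified. The character is \emph{geometric} if the extension of $K$ that it cuts out has constant field $k$.

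\begin{theorem}[Cornelissen] \label{cor}
Suppose that $\psi \colon G_X \isomto G_Y$ is an isomorphism of topological groups with
$$ L(X,\chi) = L(Y,\chi\circ\psi^{-1}) $$
for every character $\chi$ of $G_X$, or merely for every geometric one. Then $X$ is isomorphic over $k$ to a Frobenius twist of $Y$.
\end{theorem}

For the second theorem, let $\A_X^*$ be the idele group, $\cO_X=\prod_v \cO_v$ the ring of integral adeles, and $\rec_X \colon \A_X^* \to G_X$ the reciprocity map. Form the quotient space
$$ S_X := (G_X \times \cO_X)/\!\sim, \quad \mbox{where } (\gamma,\rho) \sim (\gamma \rec_X(u)^{-1},u\rho) \mbox{ for } u \in \cO_X^*. $$
The monoid $I_X$ of effective divisors acts on it by
$$ \fn \ast [\gamma,\rho] := [\gamma \rec_X(a)^{-1}, a\rho], $$
where $a$ is any idele with divisor $\fn$. A \emph{conjugacy} $(S_X,I_X) \isomto (S_Y,I_Y)$ consists of a homeomorphism $\Phi \colon S_X \isomto S_Y$ and an isomorphism $\varphi \colon I_X \isomto I_Y$ that satisfy $\Phi(\fn \ast s) = \varphi(\fn) \ast \Phi(s)$ identically. The main result of \cite{Cor} is

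\begin{theorem}[Cornelissen] \label{main}
If $(S_X,I_X)$ and $(S_Y,I_Y)$ are conjugate, then $X$ is isomorphic over $k$ to a Frobenius twist of $Y$.
\end{theorem}

In \cite{Cor}, $\varphi$ is also required to preserve degrees. This hypothesis was removed in \cite{CLMS}, and we do not need it either.

The simplest earlier proof known to us is contained in two papers on general global fields, by Cornelissen, Li, Marcolli and Smit \cite{CLMS}, and by the same authors with de Smit \cite{CdSLMS}. Like the original, it has three stages. First one matches inertia groups and Frobenius elements. For dynamical systems this is done with Chebotarev's theorem and a study of the idempotents of $S_X$, and for $L$-series with special characters supplied by the Grunwald--Wang theorem. Next one restricts to the kernels of the reciprocity maps, to get a multiplicative map $f \colon K \to K'$. Finally, one has to show that $f$ is additive. This is quoted from Uchida (\cite{Uchida}, Lemmas 8--11), who uses functions with minimal pole divisor to prove additivity on constants, and then reaches the residue fields by extending $f$ to extensions of $K$. Sa\"{\i}di and Tamagawa (\cite{ST}, Prop.~5.3) have a variant for non-surjective maps, based on functions with a single pole.

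We keep these three stages, and prove all of them. The main simplification is in the last one. The plan of testing additivity on well-chosen functions, and then modulo places, is Uchida's. Our test functions are those \emph{with only simple zeros}. For them additivity is read off from the divisors, and they already fill out every residue field. Thus constants need no separate treatment, the field is never extended, and the Riemann--Roch theorem is not invoked. We have not seen this argument (Lemmas \ref{simple} and \ref{add}) elsewhere. The device of adding a $p$-th power, which moves the values of a function while fixing its derivative, is familiar from Poonen's work on Bertini theorems \cite{Poonen}.

The first stage also becomes shorter, because we follow just one object per place $v$: the coset $F_v \subset G_X$ of all Frobenius elements at $v$. On the dynamical side, we borrow from \cite{CLMS} the observation that divisors are dense in the monoid $S_X$, so that a normalized conjugacy is multiplicative. We then recognize $F_v$ by the convergence of a single sequence. On the side of $L$-series, we use the induction on Euler factors of \cite{CdSLMS}, but find the $F_v$ by Fourier inversion, with no special characters. Zheng \cite{Zheng} uses the same combination for number fields. Fourier inversion appears earlier in the work of Booher and Voloch \cite{BV}, who recover a curve of genus at least two from different data (unramified $L$-series over all constant extensions) by means of a theorem of Zilber; see \cite{CDH} for a version with generalized Jacobians. Our second stage is essentially that of \cite{Uchida}, \cite{Cor} and \cite{CdSLMS}.

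The next section introduces the cosets $F_v$ and extracts them from $L$-series. Section \ref{uch} shows that they determine the curve, and Section \ref{dyn} extracts them from the dynamical system. Geometric characters are treated in the final section.

\section{From $L$-series to Frobenius cosets} \label{cosets}

We regard each completion $K_v^*$ as a subgroup of $\A_X^*$. From class field theory \cite{AT} we use the following two facts.
\begin{enumerate}
\item[(R1)] The homomorphism $\rec_X$ is continuous, its image is dense, and its kernel is $K^*$.
\item[(R2)] A character $\chi$ is unramified at $v$ if and only if it is trivial on $\rec_X(\cO_v^*)$. In that case $\chi(\mathrm{Frob}_v)=\chi(\rec_X(\pi))$ for each uniformizer $\pi$ of $K_v$.
\end{enumerate}
A principal idele with a component equal to $1$ is trivial. Hence (R1) implies that
\begin{equation} \label{inj}
\rec_X \mbox{ is injective on } \bigoplus_v K_v^*.
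\end{equation}
The \emph{Frobenius coset} of $v$ is
$$ F_v := \{ \rec_X(\pi) : \pi \mbox{ a uniformizer of } K_v \}; $$
it is a coset of the compact group $\rec_X(\cO_v^*)$. By a \emph{matching} from $X$ to $Y$ we mean a continuous homomorphism $\psi \colon G_X \to G_Y$ together with a bijection $\varphi \colon \Places(K) \to \Places(K')$ such that
$$ \psi(F_v) = F_{\varphi(v)} \mbox{ for all } v. $$
We do not ask for $\psi$ to be bijective; this will be convenient in Section \ref{geo}.

\begin{theorem} \label{Lmatch}
Let $\psi \colon G_X \to G_Y$ be a continuous homomorphism with $L(X,\chi\circ\psi)=L(Y,\chi)$ for all characters $\chi$ of $G_Y$. Then $\psi$ is part of a matching.
\end{theorem}

\noindent \emph{Proof.}\
For a coset $C$ of a closed subgroup of $G_Y$, let $\mu_C$ be the Haar probability measure of that subgroup, translated to $C$. Its support is $C$. The integral $\mu_C(\chi):=\int \chi \, d\mu_C$ is the value of $\chi$ on $C$ if $\chi$ is constant there, and is zero otherwise. By (R2), the hypothesis therefore reads
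$$ \prod_{v} \left(1-\mu_{\psi(F_v)}(\chi)\,T^{\deg v}\right) = \prod_{w} \left(1-\mu_{F_w}(\chi)\,T^{\deg w}\right), $$
with $v$ and $w$ running over all places of $K$ and $K'$.

Let $n \geq 1$, and suppose that we have a degree-preserving bijection $\varphi$ between the places of degree less than $n$, with $\psi(F_v)=F_{\varphi(v)}$. Cancel the corresponding factors and compare coefficients of $T^n$. Since a measure on a compact abelian group is determined by the integrals of the characters, we get
$$ \sum_{\deg v=n} \mu_{\psi(F_v)} = \sum_{\deg w=n} \mu_{F_w}. $$
Comparing total masses shows that both curves have the same number of places of degree $n$. Comparing supports gives
\begin{equation} \label{supp}
\bigcup_{\deg v=n} \psi(F_v) = \bigcup_{\deg w=n} F_w.
\end{equation}
Let $\deg v=n$ and $a,b \in \psi(F_v)$, say $a \in F_w$ and $b \in F_{w'}$. Being a coset, $\psi(F_v)$ also contains $a^2b^{-1}$, which thus lies in some $F_{w''}$. By \eqref{inj} for $Y$, this forces the equality of divisors $2w=w'+w''$, so $w'=w$. Hence $\psi(F_v)$ meets exactly one of the $F_w$ in \eqref{supp}, and is contained in it; put $\varphi(v):=w$. By \eqref{supp}, each $F_w$ is the union of the $\psi(F_v)$ with $\varphi(v)=w$. So $\varphi$ is surjective in degree $n$, hence bijective, and $\psi(F_v)=F_{\varphi(v)}$. This completes the induction. $\Box$

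\section{A short route to Uchida's additivity lemma} \label{uch}

If $x \in K$ is regular at $v$, we write $x(v)$ for its value in the residue field $k(v)$.

\begin{lemma} \label{simple}
For every place $v$ and every $a \in k(v)$, there is a non-constant $y \in K$ with $y(v)=a$, all of whose zeros are simple.
\end{lemma}

\noindent \emph{Proof.}\
Let $t \in K$ be a uniformizer at $v$. As $k$ is perfect, the differential $dt$ does not vanish at $v$. Choose a finite non-empty set of places $\Sigma$ that contains the zeros of $dt$, but not $v$. Since $a$ is a $p$-th power in $k(v)$, weak approximation gives $z \in K$ with
$$ z(v)^p=a \quad \mbox{and} \quad \ord_u(z^p) < \min(0,\ord_u t) \mbox{ for all } u \in \Sigma. $$
Then $y:=t+z^p$ has the value $a$ at $v$, and has a pole at each place of $\Sigma$. A multiple zero of $y$ would be a zero of $dy=dt$, and so would be one of these poles. $\Box$

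\begin{lemma} \label{add}
Let $f \colon K^* \to K'^*$ be a homomorphism and $\varphi \colon \Places(K) \to \Places(K')$ a bijection such that, for all $x \in K^*$ and all $v$,
\begin{enumerate}
\item[\textup{(a)}] $\ord_{\varphi(v)} f(x) = \ord_v x$;
\item[\textup{(b)}] if $x$ has the value $1$ at $v$, then $f(x)$ has the value $1$ at $\varphi(v)$.
\end{enumerate}
Then $f$, extended by $f(0)=0$, is a homomorphism of fields.
\end{lemma}

\noindent \emph{Proof.}\
First let $y$ be non-constant with only simple zeros, and consider
$$ h := \frac{1-f(1-y)}{f(y)} $$
at an arbitrary place $\varphi(v)$ of $K'$.
\begin{itemize}
\item If $v$ is a zero of $y$, the denominator has a simple zero by (a), and the numerator vanishes by (b).
\item If $v$ is a pole of $y$, numerator and denominator have poles of the same order, by (a).
\item Otherwise, the numerator is regular and the denominator is a unit, by (a).
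\end{itemize}
So $h$ has no poles, and is constant. If $v$ is a zero of $1-y$, then $f(1-y)$ and $f(y)$ have the values $0$ and $1$ at $\varphi(v)$. Hence $h=1$, that is, $f(y)+f(1-y)=1$.

Now let $x \in K \setminus \{0,1\}$, and let $v$ be any place at which $x$ and $1-x$ are units. Lemma \ref{simple} provides $y$ as above with $y(v)=x(v)$. Applying (b) to $x/y$ and to $(1-x)/(1-y)$, we see that $f(x)+f(1-x)$ has the same value at $\varphi(v)$ as $f(y)+f(1-y)=1$. This holds at infinitely many places, so
$$ f(x)+f(1-x)=1. $$
The same is trivially true for $x=0,1$. Taking $x=a/(a+b)$ gives $f(a+b)=f(a)+f(b)$ whenever $a+b \neq 0$. In particular, $f(c)=f(c+1)+f(-1)=f(c)+1+f(-1)$ for non-constant $c$. Thus $f(-1)=-1$, which settles the case $a+b=0$. $\Box$

\begin{theorem} \label{recon}
If there is a matching $(\psi,\varphi)$ from $X$ to $Y$, then $K$ and $K'$ are isomorphic fields, and $X$ is isomorphic over $k$ to a Frobenius twist of $Y$.
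\end{theorem}

\noindent \emph{Proof.}\
The multiplicative group of a local field is generated by its uniformizers, so $\psi$ maps $\rec_X(K_v^*)$ onto $\rec_Y(K'^*_{\varphi(v)})$. By \eqref{inj}, it induces a surjective homomorphism
$$ f_v \colon K_v^* \to K'^*_{\varphi(v)} \quad \mbox{with} \quad \rec_Y \circ f_v = \psi \circ \rec_X. $$
This sends uniformizers to uniformizers, and therefore preserves orders. It also sends principal units to principal units, because these are exactly the elements that are $n$-th powers for all $n$ prime to $p$. (Use Hensel's lemma in one direction. In the other, such an element has order zero, and one takes for $n$ the number of non-zero residue classes.)

The product $\Psi:=\prod f_v$ maps $\A_X^*$ to $\A_Y^*$, and $\rec_Y \circ \Psi = \psi \circ \rec_X$ on $\bigoplus K_v^*$. Every idele is the limit of its truncations to finite sets of places (the other components being replaced by $1$), and $\Psi$ commutes with truncation. Since $\rec_X$, $\rec_Y$ and $\psi$ are continuous, the identity holds on all of $\A_X^*$. By (R1), $\Psi$ thus restricts to a homomorphism $f \colon K^* \to K'^*$, which agrees on $K^*$ with every $f_v$. By Lemma \ref{add}, $f$ is an embedding of fields.

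We have $f(k)=k$, since $k$ is the set of solutions of $x^q=x$, and so the extension $K'/f(K)$ is finite. As orders are preserved, $\varphi(v)$ is the only place above $v$, and it has ramification index one. Its residue degree is one because $f_v$ is onto. The degree of an extension of function fields is the sum of the products of these two numbers over the places above $v$, so $K'=f(K)$. Finally, if $\sigma:=(f|_k)^{-1}$, then $x \mapsto f(x) \otimes 1$ is a $k$-isomorphism from $K$ to $K' \otimes_{k,\sigma} k = k(Y^\sigma)$. Hence $X \cong Y^\sigma$. $\Box$

\medskip

Theorems \ref{Lmatch} and \ref{recon} together prove Theorem \ref{cor} when all $L$-series are assumed to agree.

\section{Proof of Theorem \ref{main}} \label{dyn}

The space $S_X$ is the quotient of the compact Hausdorff monoid $G_X \times \cO_X$ by a compact group of invertible elements. It is therefore itself a compact Hausdorff commutative topological monoid. A divisor $\fn \in I_X$ acts as multiplication by $[\fn]:=\fn \ast 1$, and the map $\fn \mapsto [\fn]$ is a homomorphism of monoids. A class $[\gamma,\rho]$ is invertible precisely when $\rho \in \cO_X^*$. Hence $\gamma \mapsto [\gamma,1]$ identifies $G_X$, with its topology, with the group of units of $S_X$.

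\begin{lemma} \label{dense}
The elements $[\fn]$, for $\fn \in I_X$, are dense in $S_X$.
\end{lemma}

\noindent \emph{Proof.}\
Let $\Sigma$ be a finite set of places, and $B$ the group of ideles with component $1$ at every place of $\Sigma$. By weak approximation, $K^*B$ is dense in $\A_X^*$, so by (R1), $B$ maps onto every finite continuous quotient of $G_X$. The same is true of the monoid $B \cap \cO_X$, because it generates $B$, and a submonoid of a finite group is a subgroup.

Given $(\gamma,\rho)$, choose an idele $a \in \cO_X$ that is close to $\rho$ at the places of $\Sigma$, and then $b \in B \cap \cO_X$ such that $\rec_X(ab)^{-1}$ is close to $\gamma$. As $\Sigma$ is arbitrary, we can place $(\rec_X(ab)^{-1},ab)$ in any neighbourhood of $(\gamma,\rho)$. Its class is $[\fn]$, where $\fn$ is the divisor of $ab$. $\Box$

\begin{lemma} \label{conv}
An element $\gamma \in G_X$ lies in $F_v$ if and only if the powers $(\gamma\,[v])^n$ converge in $S_X$ as $n \to \infty$.
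\end{lemma}

\noindent \emph{Proof.}\
Let $\pi$ be a uniformizer of $K_v$, and put $\delta:=\gamma \rec_X(\pi)^{-1}$, so that $\gamma\,[v]=[\delta,\pi]$. In $\cO_X$, the powers of $\pi$ tend to the adele $e$ with component $0$ at $v$ and $1$ elsewhere. If $\gamma \in F_v$, we can choose $\pi$ so that $\delta=1$, and then $[\delta,\pi]^n \to [1,e]$.

Conversely, suppose that $[\delta,\pi]^n$ converges. The limit is $[\epsilon,e]$, where $\epsilon$ is any accumulation point of the sequence $\delta^n$, and it is fixed under multiplication by $[\delta,\pi]$. So $[\delta\epsilon,e]=[\epsilon,e]$. This means that $\delta=\rec_X(u)^{-1}$ for some $u \in \cO_X^*$ with $ue=e$, that is, for some $u \in \cO_v^*$. Hence $\gamma=\rec_X(\pi u^{-1}) \in F_v$. $\Box$

\medskip

Now let $(\Phi,\varphi)$ be a conjugacy, and put $s:=\Phi(1)$. The isomorphism $\varphi$ restricts to a bijection of places, these being the irreducible effective divisors. We have $\Phi([\fn])=s\,[\varphi(\fn)]$, and by Lemma \ref{dense} these elements are dense in $S_Y$. They lie in the compact set $sS_Y$, so $sS_Y=S_Y$, and $s$ is invertible.

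The homeomorphism $s^{-1}\Phi$ sends $[\fn]$ to $[\varphi(\fn)]$. It is thus multiplicative on a dense submonoid, and so is an isomorphism of topological monoids. On units it induces an isomorphism of topological groups $\psi \colon G_X \isomto G_Y$, and it carries $(\gamma\,[v])^n$ to $(\psi(\gamma)\,[\varphi(v)])^n$. By Lemma \ref{conv}, $\psi(F_v)=F_{\varphi(v)}$. So $(\psi,\varphi)$ is a matching, and Theorem \ref{main} follows from Theorem \ref{recon}. $\Box$

\section{Geometric characters in Theorem \ref{cor}} \label{geo}

For either curve, write $\deg$ for the restriction map from its abelian Galois group onto $\mathrm{Gal}(\overline{k}/k)=\widehat{\Z}$. It takes the value $\deg v$ on all of $F_v$. Consequently, if $\eta$ is a character of $\widehat{\Z}$, then multiplying a character by $\eta \circ \deg$ replaces $T$ by $\eta(1)T$ in its $L$-series.

\begin{theorem} \label{geom}
Let $\alpha \colon G_X \to G_Y$ be a continuous homomorphism, and let $\tau \in G_Y$ have degree one. If $L(X,\chi\circ\alpha)=L(Y,\chi)$ for all characters $\chi$ of $G_Y$ with $\chi(\tau)=1$, then $X$ is isomorphic over $k$ to a Frobenius twist of $Y$.
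\end{theorem}

\noindent \emph{Proof.}\
The formula
$$ \psi(\gamma) := \alpha(\gamma)\,\tau^{\deg \gamma - \deg \alpha(\gamma)} $$
defines a continuous homomorphism $G_X \to G_Y$ that preserves degrees. Every character of $G_Y$ has the form $\chi \cdot (\eta\circ\deg)$ with $\chi(\tau)=1$, and its composite with $\psi$ is $(\chi\circ\alpha)\cdot(\eta\circ\deg)$. The $L$-series of these two characters arise from $L(Y,\chi)$ and $L(X,\chi\circ\alpha)$ by the same substitution, so they agree. Now apply Theorems \ref{Lmatch} and \ref{recon}. $\Box$

\medskip

An element of degree one fixes no constants outside $k$, so a character that is trivial on it is geometric. The remaining assertion of Theorem \ref{cor} therefore follows from Theorem \ref{geom}, with $X$ and $Y$ interchanged and with $\alpha$ the inverse of the given isomorphism.

In the last section of \cite{Cor}, the geometric hypothesis takes a second form. One is given only an isomorphism $\beta$ between the degree-zero subgroups of $G_X$ and $G_Y$, and it preserves the $L$-series of their characters, defined through chosen splittings of $\deg$. This case is covered as well: let $\alpha$ be the projection of $G_X$ onto its degree-zero subgroup followed by $\beta$, and let $\tau$ be the image of $1 \in \widehat{\Z}$ under the splitting for $Y$.

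\begin{thebibliography}{11}

\bibitem{AT}
Emil Artin and John Tate, \emph{Class field theory}, AMS Chelsea Publishing, Providence, RI, 2009.

\bibitem{BV}
Jeremy Booher and Jos\'e Felipe Voloch, \emph{Recovering algebraic curves from {$L$}-functions of {H}ilbert class fields}, Res. Number Theory \textbf{6} (2020), arxiv:2003.10597.

\bibitem{CDH}
Benjamin Castle, Ishai Dan-Cohen, and Assaf Hasson, \emph{A curve and its abstract generalized {J}acobian}, preprint arxiv:2605.09155, 2026.

\bibitem{Cor}
Gunther Cornelissen, \emph{Curves, dynamical systems and weighted point counting}, Proc. Natl. Acad. Sci. USA \textbf{110} (2013), arxiv:1209.5782.

\bibitem{CdSLMS}
Gunther Cornelissen, Bart de~Smit, Xin Li, Matilde Marcolli, and Harry Smit, \emph{Characterization of global fields by {D}irichlet {$L$}-series}, Res. Number Theory \textbf{5} (2019); arxiv:1706.04515, under the title \emph{Reconstructing global fields from {D}irichlet {$L$}-series}.

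\bibitem{CLMS}
Gunther Cornelissen, Xin Li, Matilde Marcolli, and Harry Smit, \emph{Reconstructing global fields from dynamics in the abelianized {G}alois group}, Selecta Math. (N.S.) \textbf{25} (2019), arxiv:1706.04517.

\bibitem{Poonen}
Bjorn Poonen, \emph{Bertini theorems over finite fields}, Ann. of Math. (2) \textbf{160} (2004), no.~3, 1099--1127.

\bibitem{ST}
Mohamed Sa\"{\i}di and Akio Tamagawa, \emph{On the {H}om-form of {G}rothendieck's birational anabelian conjecture in positive characteristic}, Algebra Number Theory \textbf{5} (2011), no.~2, 131--184.

\bibitem{Tate}
John Tate, \emph{Endomorphisms of abelian varieties over finite fields}, Invent. Math. \textbf{2} (1966), 134--144.

\bibitem{Uchida}
K\^oji Uchida, \emph{Isomorphisms of {G}alois groups of algebraic function fields}, Ann. of Math. (2) \textbf{106} (1977), no.~3, 589--598.

\bibitem{Zheng}
Zeren Zheng, \emph{Mono-reconstruction of number fields via {$L$}-series}, preprint arxiv:2612.20957, 2026.

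\end{thebibliography}
\end{document}
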